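# Photon-counting feedbacks for Bell measurements with laser light

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed linear-optical network with empty auxiliary modes performs a Bell measurement on two photonic qubits with probability at most 1/2. We show that laser pulses and feedback on the photon counts break this limit, without nonclassical ancillas or squeezing. The four Bell states can be identified without error with probability greater than 2/3. A maximally entangled projection, as needed for teleportation, can be obtained with any probability below 3/4. For two qudits of dimension $d\ge3$, where the fixed network never succeeds, the optimal probability with the same resources is of order $d^{-2}$, up to a factor $\log d$.

## 1. Introduction

A Bell measurement projects two quantum systems on a maximally entangled basis. Teleportation, entanglement swapping and the fusion of photonic graph states all rest on it. When each of two photons carries a qubit in two modes, beam splitters and photon counters perform it half of the time.

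Lütkenhaus, Calsamiglia and Suominen [1] proved that linear optics cannot perform it with certainty, and asked for the best success probability. For a fixed network with empty auxiliary modes the answer is 1/2, whether one identifies the Bell states [2] or accepts any maximally entangled outcome [3]. Calsamiglia and Lütkenhaus [2] asked what occupied auxiliary modes and conditional dynamics add.

For nonclassical resources much is known (see the review [4]). Large entangled ancillas bring the probability close to one [5, 6]. The value 3/4 is reached with an auxiliary Bell pair [6] or with four single photons [7]. If any maximally entangled outcome is accepted, one, two and three single photons give 7/12, 2/3 and 17/24 [8, 9]. The best value we know for an explicit scheme without ancillary photons is 0.643, and it requires squeezers [10].

For classical ancillas, that is, laser light, it was not known to our knowledge whether 1/2 can be exceeded at all. This paper settles that question. Laser light gives more than 2/3 for Bell-state identification, and approaches 3/4 for maximally entangled projection.

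The closest techniques are Dolinar's receiver [11] and its extension by Takeoka, Sasaki and Lütkenhaus [12], which asymptotically separates any *two* orthogonal states using the same resources. We use versions of both as building blocks, and prove them because we need exact outcomes and an additional symmetry. Adaptive measurement of one rail of a qubit appears in [13]. Interference between zero- and two-photon components is also the mechanism of [7, 10].

We treat two systems. For two qubits, a feedback first acts on one rail of each photon and steers a scalar function of the counts. Its final value decides how the other two rails are measured.

For two qudits with $d\ge3$, a fixed network with empty auxiliary modes has no maximally entangled outcome [3]. Known remedies use squeezers [14] or ancillary photons. With $d-2$ ancillary photons and a fixed network, the best known probability is about $2/d^2$ [15, 16], and the known upper bound is $1/d$ [17]. We obtain $(1-o(1))/d^2$ with laser light, and prove that no feedback exceeds $O(d^{-2}\log d)$ with it.

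All components are ideal: lossless optics, number-resolving counters, and laser pulses that are mode-matched to the photons and share a phase reference.

Sections 2 and 3 describe the trajectories, the feedbacks and the results for qubits and for qudits. Sections 4 and 5 contain the proofs.

## 2. The two-qubit system

### 2.1. Counting trajectories

We set up the model for all $d$. One photon occupies the modes $a_1,\dots,a_d$ and the other occupies $b_1,\dots,b_d$. A *receiver* works in a bounded number of rounds. In each round, depending on the earlier counts, it adjoins modes in coherent states, applies a passive interferometer, and counts the photons in one mode. Eventually all modes are counted.

To describe a receiver, feed it a coherent state of amplitude $z=(a_1,\dots,a_d,b_1,\dots,b_d)\in\mathbb C^{2d}$. All modes then stay coherent. The $j$th counted mode has amplitude $\alpha_j+u_j\cdot z$, where the dot product is bilinear and $(\alpha_j,u_j)$ depends on the earlier counts. The stored modes have amplitudes $Vz+\gamma$, with $|Vz|^2=|z|^2-\sum_j|u_j\cdot z|^2$. Hence the *budget*
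$$R=I-\sum_j u_ju_j^*$$
is positive semidefinite, and it vanishes at the end.

Let $F(z)$ be the amplitude of a complete record $(n_j)$ on the unnormalized input $e^{|z|^2/2}|z\rangle$. This function is entire, and its modulus is given by the Poisson laws of the counts. So, up to a constant phase,
$$F(z)=\prod_j e^{-|\alpha_j|^2/2-\bar\alpha_j u_j\cdot z}\,\frac{(\alpha_j+u_j\cdot z)^{n_j}}{\sqrt{n_j!}}. \tag{1}$$

Let $M_{il}$ be the coefficient of $a_ib_l$ in $F$. On the two-photon input $\sum\psi_{il}|i,l\rangle$, the record has probability $|\sum M_{il}\psi_{il}|^2$. Its *weight* is its probability on the maximally mixed input, namely $\|M\|^2/d^2$ in the Frobenius norm. We take two suprema over receivers.

- $T_d$ is the supremum of the total weight of the records for which $M$ is a multiple of a unitary matrix. This is the success probability of teleportation or entanglement swapping, with a known local correction.
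- $B_d$ is defined in the same way, with $M$ a multiple of one of the $d^2$ generalized Pauli matrices. This is the probability of identifying equiprobable Bell states without error.

Clearly $B_d\le T_d$.

It is convenient to allow ideal displacements as well. Lemma 4.1 shows that this changes neither $B_d$ nor $T_d$. A round may then use any $(\alpha,u)$ with $uu^*\preceq R$. Indeed, in that case $u\cdot z=e^*Vz$ with $|e|\le1$, and $e$ can be completed to a unit vector using one new mode.

A *step* $(w,\lambda)$ is a round with $\alpha=\sqrt\lambda>0$ and $u=\sqrt\lambda\,w$. It costs $\lambda ww^*$ of the budget. **Throughout, $\mathbb P$ and $\mathbb E$ refer to the vacuum input**, for which the count of a step is Poisson with mean $\lambda$.

After a history of steps with $\mathbb P$-probability $p$, the factors in (1) multiply to
$$\sqrt p\,\Big(1+x\cdot z+\tfrac12(x\cdot z)^2-\tfrac12\sum_j n_j(w_j\cdot z)^2+O(|z|^3)\Big),\qquad x=\sum_j(n_j-\lambda_j)w_j .$$
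To *close* some modes is to use up their budget with rounds having $\alpha=0$. If we close all modes, the record with no further click has
$$M=\sqrt p\,q,\qquad q=x_Ax_B^T-Q,\qquad Q=\sum_j n_j\,w_{j,A}w_{j,B}^T, \tag{2}$$
where $A$ and $B$ denote the $a$ and $b$ components.

### 2.2. The feedbacks

Let $d=2$, and put $h_i=(a_i+b_i)/\sqrt2$ and $h_i'=\mathrm i(a_i-b_i)/\sqrt2$. The first stage measures $a_1,b_1$ completely. It uses only *real* rounds, meaning that $\alpha\ge0$ and $u\cdot z$ is a real combination of $h_1,h_1'$. Its contribution to (1) is
$$f=f_0+f_aa_1+\bar f_ab_1+f_{ab}a_1b_1+\cdots .$$
Summing over first-stage records gives $\sum|f_a|^2=\sum|f_{ab}|^2=1$, since these are total probabilities.

Identify a real step $w\cdot z=v_1h_1+v_2h_1'$ with $v\in\mathbb R^2$. After a history of such steps, set
$$X=\sum_j(n_j-\lambda_j)v_j,\quad \Theta=\sum_j n_j|v_j|^2,\quad \zeta=\frac{X_1+\mathrm iX_2}{\sqrt2},\quad k=\frac{|X|^2-\Theta}{2}.$$
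Then $(f_0,f_a,f_{ab})=\sqrt p\,(1,\zeta,k)$.

The second stage measures $a_2,b_2$ in one of two ways. The word "steer" refers to the procedure of Lemma 4.2.

**Ending I.** Count the modes $(e^{\mathrm i\varphi}a_2\pm e^{-\mathrm i\varphi}b_2)/\sqrt2$, where $\varphi=\arg f_a$. The two records with a single click have
$$M=\frac{|f_a|}{\sqrt2}\begin{pmatrix}0&\pm1\\1&0\end{pmatrix}.$$
They identify Bell states, and their total weight is $|f_a|^2/2$.

**Ending II**, used when $k=-c<0$. Steer the coordinates of $x$ along $a_2$ and along $b_2$, separately, to values $y,y'\in\{\pm\sqrt c\}$, and close. Then
$$q=\begin{pmatrix}-c&\zeta y'\\ \bar\zeta y&yy'\end{pmatrix},\qquad qq^*=(c^2+c|\zeta|^2)I. \tag{3}$$
This outcome is maximally entangled for every $\zeta$. It identifies a Bell state when $\zeta=0$.

Always using Ending I gives 1/2. The next two feedbacks produce records on which Ending II does better. Let $K$ be a large integer and $\delta=1/K$.

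**Feedback T**, with a tolerance $\eta\in(0,1)$.

1. For $l=1$ and then $l=2$, make $K$ steps $v=\nu e_l$ with $\lambda=\delta/\nu^2$. Let $\xi=X_l$ and $k$ be the current values, and let $r=1-j\delta$ at the $j$th step. Take
$$\nu=-\frac{2\xi(k+r)}{\xi^2+r}, \tag{4}$$
or $\nu=\sqrt\delta$ if the numerator vanishes.
2. Use Ending II if $|k+1|\le\eta$, and Ending I otherwise.

**Feedback B.**

1. Repeat the pair of steps $v=\sqrt\delta e_1$, $v=\sqrt\delta e_2$, each with $\lambda=1$. After $j$ pairs the first-stage budget is $rI$, with $r=1-j\delta$. Stop as soon as $|X|^2\ge\frac98r$. If $r=0$, go to 4. Otherwise freeze $r$ and $e=X/|X|$.
2. Repeat the step $v=-\sqrt{2r}\,e$, $\lambda=\delta/2$, until a count is nonzero, at most $K-1$ times.
3. If that count is one, steer $X$ to $0$ along $e$.
4. Close $a_1,b_1$ with real rounds. Use Ending II if the steering in 3 reached $0$ and no further click occurred. Use Ending I in all other cases.

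### 2.3. An example with two laser pulses

The following small receiver already exceeds 1/2, and it uses no displacement.

Count $h_1'$. Mix $h_1$ with a laser pulse of amplitude one on a balanced beam splitter, and count the outputs $(1\pm h_1)/\sqrt2$. If the three counts are $(0;1,1)$, do the same with $h_2',h_2$ and a second pulse. Otherwise use Ending I.

The record $(0;1,1)$ has $f=\frac12e^{-1/2}(1-h_1^2)$, so $f_a=0$. Ending I therefore keeps its full weight 1/2. By (1), the second-stage counts $(0;1,1)$, $(0;2,0)$ and $(0;0,2)$ give respectively
$$M=-\frac{I}{4e},\qquad M=\frac{\operatorname{diag}(-1,1)}{4\sqrt2\,e},\qquad M=\frac{\operatorname{diag}(-1,1)}{4\sqrt2\,e}.$$
Each of them identifies a Bell state. The success probability is thus at least $\frac12+\frac1{16e^2}$.

### 2.4. Formal result

**Theorem 2.1.** *With passive linear optics, coherent ancillas, photon counting and feedback,*
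$$T_2\ge\frac34,\qquad B_2\ge\frac12+\frac12\int_0^1\frac{(1-t)\,e^{-t/2}}{(\frac32-t)^2}\,dt>\frac23 .$$

The second bound is about 0.673. The proof is in Section 4.

**Remark 1.** Every probability below these bounds is attained with finitely many rounds, finite laser amplitudes and zero error. Only the success probability involves a limit.

**Remark 2.** For single-rail qubits (zero or one photon in each of two modes $a,b$), the limit 1/2 does hold for all receivers. The relevant matrix $M$ now consists of the coefficients of $1,a,b,ab$ in $F$. If all rounds are steps, then $|\det M|=p\,|\sum n_jw_{j,a}w_{j,b}|$, so
$$\sum|\det M|\le\tfrac12\,\mathbb E\sum_j\lambda_j|w_j|^2=1 .$$
Rounds with $\alpha=0$ are covered by letting $\alpha\to0$ in (1) and applying Fatou's lemma. A maximally entangled record has weight $|\det M|/2$, which gives the claim.

## 3. The two-qudit system

### 3.1. Counting trajectories

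By (2), a record identifies a Bell state as soon as $Q$ is a nonzero multiple of the identity and $x_A=0$. To fix $Q$ exactly, we stop on a prescribed number of clicks.

A *$J$-run along $w$* repeats the step $(w,J^{-2})$ until at least $J$ photons have been counted. It is interrupted before the total mean $\Lambda=\sum\lambda$ exceeds $J+J^{2/3}$. It *succeeds* if exactly $J$ photons were counted and $|\Lambda-J|\le J^{2/3}$.

A run succeeds with probability tending to one as $J\to\infty$. Indeed, the $J$th point of a unit Poisson process has mean and variance $J$, and the probability that some step counts two or more photons is $O(1/J)$.

### 3.2. The feedback

Fix $s,\theta\in(0,1)$ and a large $J$, and put $\epsilon^2=\theta/(2J)$.

1. For each $i=1,\dots,d$, make one $J$-run with $w\cdot z=\epsilon(\sqrt s\,a_i+b_i)$ and one with $w\cdot z=\mathrm i\epsilon(\sqrt s\,a_i-b_i)$.
2. If all runs succeed, steer $x_A$ to $0$ by steps parallel to $(x_A,0)$.
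3. Close all modes.

### 3.3. Formal result

**Theorem 3.1.** *There is an absolute constant $C$ such that, for all $d\ge2$,*
$$\frac1{(d+\sqrt d)^2}\le B_d\le T_d\le C\,\frac{\log d}{d^2}.$$

The proof is in Section 5.

**Remark 3.** The lower bound uses one prescribed Bell state. When that state is the input, it is recognized without error among all $d^2$ Bell states with probability approaching at least $d/(1+\sqrt d)^2$, which tends to one. The upper bound holds for any number of rounds and any laser power.

## 4. Proof of Theorem 2.1

The proof has three steps.

- **Step 1.** We remove the displacements and construct the steering procedure.
- **Step 2.** We show that Feedback T drives $k$ to $\pm1$.
- **Step 3.** We compute the probability that Feedback B returns to $X=0$.

Histories form a countable set. When a procedure has a length that depends on the history, we run it on finitely many histories that carry almost all the relevant weight. This keeps the number of rounds bounded.

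### 4.1. Step 1: finite pulses and exact steering

**Lemma 4.1.** *Allowing ideal displacements changes neither $B_d$ nor $T_d$.*

*Proof.* Take a receiver with displacements, and a finite set of successful records carrying almost all of its success probability. Multiply every $u_j$ by $\sqrt{1-\varepsilon}$. The coefficients $M$ of the product (1) are multiplied by $1-\varepsilon$, and the budget stays at least $\varepsilon I$. In each round we now have $u\cdot z=e^*Vz$ with $|e|<1$. The counted mode therefore overlaps the new mode, and a laser pulse in the new mode produces the required $\alpha$.

It remains to count the stored modes without displacing them. After one of the chosen records, put $\beta=\sum_j\bar\alpha_ju_j$. For each coordinate $l$ with $\beta_l\ne0$, make a $J$-run along $-\beta_le_l/J$. This costs $O(1/J)$, so it too can be done with laser pulses. If the runs succeed, the sum $\sum\bar\alpha_ju_j$ becomes $\beta'=O(J^{-1/3})$.

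Conservation of energy says that $\sum|\alpha_j+u_j\cdot z|^2+|Vz+\gamma|^2-|z|^2$ does not depend on $z$. Hence $\gamma^*Vz=-\beta'\cdot z$. Since $|Vz|^2\ge\varepsilon|z|^2/2$, the projection of $\gamma$ on the range of $V$ is $O(J^{-1/3})$. Count the stored modes in an orthonormal basis adapted to this range.

With probability tending to one, the runs succeed and the modes in the range give no click. The added rounds have $\sum\bar\alpha u=-\beta$ in total. So such a continuation, of probability $p'$, multiplies $F$ up to a phase by
$$\sqrt{p'}\,\prod_l e^{\beta_lz_l}(1-\beta_lz_l/J)^J .$$
The $l$th factor depends only on $z_l$ and equals $1+O(z_l^2)$. Thus $M$ is merely multiplied by $\sqrt{p'}$. Let $J\to\infty$ and then $\varepsilon\to0$. ∎

Next consider steps $w=\nu e$, with $e$ a fixed unit vector and $\nu$ real. They change a real coordinate $\xi$ by $\nu(n-\lambda)$, at cost $\lambda\nu^2$. Assume that a total cost $r>0$ is available, that is, $r\,ee^*\preceq R$. The following is a discrete form of Dolinar's receiver [11].

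**Lemma 4.2.** *Finitely many steps can bring $\xi$ exactly to the following targets, with probabilities arbitrarily close to those stated.*

1. *If $y_0<\xi<y_1$ and $r>(\xi-y_0)(y_1-\xi)$: to $y_0$ or $y_1$, with probabilities $\frac{y_1-\xi}{y_1-y_0}$ and $\frac{\xi-y_0}{y_1-y_0}$.*
2. *From any $\xi$: to $0$, with probability $r/(r+\xi^2)$.*
3. *If $\xi=0$, $r=1$ and $c>0$: to $\{\pm\sqrt c\}$, with probability $\min(1,1/c)$.*

*Proof.* (1) Translate so that $y_1=-y_0=L$. If $\xi=0$, a preliminary step with $\nu=1$ and tiny $\lambda$ makes it small and nonzero with probability near one. So assume that the initial value $\xi_0$ is nonzero.

Put $\kappa=(L/|\xi_0|)^{1/J}$. Make $J$ steps with $\nu=-2\kappa\xi$ and $\lambda=(\kappa-1)/(2\kappa)$. A count of $0$ sends $\xi$ to $\kappa\xi$, and a count of $1$ sends it to $-\kappa\xi$. We give up on a larger count, which has total probability at most $J\lambda^2\to0$. Otherwise we end at $\pm L$.

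The cost is at most $\frac{2\kappa}{\kappa+1}(L^2-\xi_0^2)$, which is less than $r$ for large $J$. The number of sign changes tends to a Poisson variable of mean $\frac12\log(L/|\xi_0|)$. This variable is even with probability $\frac12(1+|\xi_0|/L)$, as required.

(2) For $\xi\neq0$, apply (1) with targets $0$ and $\xi+r'/\xi$, and let $r'\uparrow r$.

(3) For $c<1$, apply (1). For $c\ge1$, first go to $\pm\rho$ with $\rho<1/\sqrt c$, and from there to $0$ or $\pm\sqrt c$. The total cost can be taken arbitrarily close to $\rho^2+\rho(\sqrt c-\rho)=\rho\sqrt c<1$. The probability is close to $\rho/\sqrt c$. Let $\rho\uparrow1/\sqrt c$. ∎

By part 3 and (3), Ending II applied to a history of probability $p$ gives a successful weight arbitrarily close to
$$\tfrac12\,p\,(c^2+c|\zeta|^2)\min(1,c^{-2}). \tag{5}$$

### 4.2. Step 2: the limit law under Feedback T

For one step, put $D=\nu(n-\lambda)$ and $D_2=\frac12(D^2-n\nu^2)$. Then $\xi$ increases by $D$, and $k$ increases by $\xi D+D_2$. Conditionally on the past, the Poisson moments give
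$$\mathbb ED=\mathbb ED_2=0,\qquad \mathbb ED^2=\delta,\qquad \mathbb ED_2^2=\delta^2/2 .$$
Thus $\xi$ and $k$ are martingales. Their second moments are at most one, since at the end $\mathbb EX_l^2=1$ and $\mathbb Ek^2=\sum|f_{ab}|^2=1$.

Fix $l$. After $j$ steps in direction $e_l$, define
$$W=k^2+(1-j\delta)\xi^2+\tfrac12(1-j\delta)^2 .$$
Using $D^2=2D_2+\nu D+\delta$, the increment of $W$ at the $j$th step is
$$\big[2\xi(k+r)+(\xi^2+r)\nu\big]D+2(k+\xi^2+r)D_2+2\xi DD_2+\big(D_2^2-\tfrac12\delta^2\big).$$
By (4), the square bracket equals $0$ or $(\xi^2+r)\sqrt\delta$.

Stop the process when $|k|+|\xi|>L$. Until then, the first two terms are martingale increments with variance $O_L(\delta^2)$. The last two have mean absolute value $O_L(\delta^{3/2})$, by Cauchy–Schwarz. Over $1/\delta$ steps, the stopped $W$ therefore changes by $O_L(\sqrt\delta)$ in $L^1$. By Doob's inequality the stopping has probability $O(L^{-2})$, uniformly in $\delta$. So the total change of $W$ tends to zero in probability as $\delta\to0$.

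For each $l$, the quantity $W$ starts at $k^2+\frac12$ and ends at $k^2$. After both directions, $k^2\to1$ in probability. Since $\mathbb Ek=0$ and $\mathbb Ek^2=1$, the event $A=\{|k+1|\le\eta\}$ has probability tending to $1/2$.

On $A$, the weight (5) is at least $\frac12(1-\eta)^2p(1+|\zeta|^2)$. Outside $A$, Ending I gives $\frac12p|\zeta|^2$. As $\mathbb E|\zeta|^2=1$, we obtain
$$T_2\ge\tfrac12(1-\eta)^2\big(1+\mathbb P(A)\big).$$
Letting $\delta\to0$ and then $\eta\to0$ gives $T_2\ge3/4$.

### 4.3. Step 3: the return probability under Feedback B

For the analysis, extend the walk in item 1 of the feedback to all $K$ pairs. As $\delta\to0$, three facts hold.

- The maximum over $j$ of $|\Theta_j-2j\delta|$ tends to zero in probability. This follows from Kolmogorov's inequality, since the total variance is $2\delta$.
- The largest increment of $X$ tends to zero in probability, by a fourth-moment bound.
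- The stopping value of $r$ satisfies $\lim_{\rho\to0}\limsup_{\delta\to0}\mathbb P(r<\rho)=0$. Indeed, $r<\rho$ forces $|X|^2<\frac98(\rho+\delta)$ at the last index with $1-j\delta\ge\rho$. At that index $X$ tends in law to $\mathcal N(0,(1-\rho)I_2)$.

At the stopping time we therefore have, in probability,
$$\chi:=\frac{|X|}{\sqrt{2r}}\to\frac34,\qquad \Theta+2r\to2 .$$

In item 2, the first nonzero count occurs at step $j$ and equals one with probability $\frac\delta2e^{-t/2}$, where $t=j\delta$. At that point $X=\sqrt{2r}\,(\chi+t/2-1)e$, and a cost $r(1-t)$ remains available along $e$. By Lemma 4.2(2), item 3 reaches $X=0$ with probability arbitrarily close to
$$\frac{1-t}{1-t+2(\chi+t/2-1)^2}.$$
This expression is bounded by one and continuous for $t<1$. At $\chi=3/4$ it equals $2(1-t)/(\frac32-t)^2$. The return probability can thus be made to tend to
$$g=\int_0^1\frac{(1-t)\,e^{-t/2}}{(\frac32-t)^2}\,dt .$$

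The click in item 2 adds $2r$ to $\Theta$, and $\Theta$ never decreases. On return we therefore have $c=\Theta/2\ge1-o(1)$, outside an event of vanishing probability. By (5), Ending II contributes $g/2-o(1)$, all of it on Bell states.

The records sent to Ending II have $f_a=0$. So Ending I still contributes $\frac12\sum|f_a|^2=\frac12$, and $B_2\ge(1+g)/2$. Finally, $e^{-t/2}>1-t/2$ for $t>0$, so
$$g>\frac12\int_0^1\Big(1-\frac1{4(\frac32-t)^2}\Big)dt=\frac13 .$$
This proves Theorem 2.1. ∎

## 5. Proof of Theorem 3.1

Again there are three steps.

- **Step 1.** We compute the weight obtained by the feedback of Section 3.2.
- **Step 2.** We show that no feedback can often make $x_A$ small after clicks in many directions.
- **Step 3.** We show that a maximally entangled outcome forces such an event for $x_A$ or for $x_B$.

### 5.1. Step 1: the lower bound

Let $S$ be the event that all runs succeed, so that $\mathbb P(S)\to1$ as $J\to\infty$. On $S$ we have exactly $Q=\theta\sqrt s\,I$.

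On each pair $(a_i,b_i)$ the runs cost at most $\theta(1+J^{-1/3})\operatorname{diag}(s,1)$. For large $J$ they are therefore feasible, and they leave a cost $1-s$ available along every unit vector $(e,0)$. At the end of the runs, the martingale isometry gives
$$\mathbb E|x_A|^2=\mathbb E\sum_j\lambda_j|w_{j,A}|^2\le ds .$$

The steering steps have $w_B=0$, so they leave $Q$ unchanged. When they reach $x_A=0$, we get $q=-\theta\sqrt s\,I$. By Lemma 4.2(2), the weight obtained is arbitrarily close to
$$\frac{\theta^2s}{d}\,\mathbb E\Big[\mathbf 1_S\,\frac{1-s}{1-s+|x_A|^2}\Big]\ \ge\ \mathbb P(S)^2\,\frac{\theta^2s(1-s)}{d(1-s+ds)},$$
where we used Cauchy–Schwarz. Take $s=1/(1+\sqrt d)$, let $J\to\infty$, and then let $\theta\to1$. The right side tends to $(d+\sqrt d)^{-2}$.

### 5.2. Step 2: a small-ball estimate for every feedback

Consider any receiver made of steps, and keep only the $A$ components. Under $\mathbb P$, represent a step $(w,\lambda)$ by a time interval of length $\lambda$ of a unit-rate Poisson process $n_t$. Then $w_t\in\mathbb C^d$ is predictable and piecewise constant up to a finite stopping time $t_f$. Put
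$$x=\int w\,(dn-dt),\qquad N=\int ww^*\,dn,\qquad R=I-\int ww^*\,dt\succeq0 .$$
For $L>0$, with left limits understood in all integrands, define
$$G=(N+LI)^{-1},\qquad \mu=w^*Gw,\qquad \vartheta=\frac{\mu}{1+\mu},\qquad \psi=\int\vartheta\,dn .$$

**Lemma 5.1.** *At the final time, $\mathbb P(6\le\psi\le12,\ x^*Gx\le1)\le C_0/L$, where $C_0=2613$.*

*Proof.* We follow a quadratic form of the kind used in stochastic regression [18]. Set
$$g=\int\vartheta w\,dt,\qquad y=x+g,\qquad v=Gy,\qquad \phi=y^*Gy,\qquad \beta=w^*v .$$
Between clicks, $\dot y=-w/(1+\mu)$. At a click, the Sherman–Morrison formula gives
$$\Delta v=\frac{1-\beta}{1+\mu}\,Gw,\qquad \Delta\phi=\frac{\mu+2\operatorname{Re}\beta-|\beta|^2}{1+\mu}.$$
Hence $\phi=\psi-Y+Z$, where
$$Y=\int\frac{|\beta|^2}{1+\mu}\,dn,\qquad Z=\int\frac{2\operatorname{Re}\beta}{1+\mu}\,(dn-dt).$$
Let $\tau$ be the first time at which $\psi>12$ or $|Z|\ge1$, or $t_f$ if there is none. Before $\tau$ we have $\phi\le13$. Also $\mathbb E\int_0^\tau\vartheta\,dt=\mathbb E\psi_\tau\le13$.

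The process $v^*Rv$ is nonnegative and starts at zero. Its drift is
$$-|\beta|^2-\frac{2\operatorname{Re}(\beta\,v^*RGw)}{1+\mu}+\frac{|1-\beta|^2}{(1+\mu)^2}\,(Gw)^*R\,Gw .$$
We have $|v|^2\le\phi/L$, $|Gw|^2\le\mu/L$ and $|\beta|^2\le\phi\mu$. The last bound gives $|1-\beta|^2\le(1+\phi)(1+\mu)$. So before $\tau$ the drift is at most
$$-|\beta|^2+(1+3\phi)\vartheta/L\le-|\beta|^2+40\,\vartheta/L .$$
By localization and monotone convergence, $\mathbb E\int_0^\tau|\beta|^2dt\le520/L$. Therefore
$$\mathbb EY_\tau\le520/L,\qquad \mathbb EZ_\tau^2\le2080/L .$$
Moreover, Cauchy–Schwarz and $\int ww^*dt\preceq I$ give $|g_\tau|^2\le\int_0^\tau\vartheta^2dt$. Hence $\mathbb E(g^*Gg)_\tau\le13/L$.

Outside an event of probability at most $C_0/L$, the three quantities $Y_\tau$, $|Z_\tau|$ and $(g^*Gg)_\tau$ are all less than one. If in addition the final $\psi$ lies in $[6,12]$, then $\tau=t_f$ and $\phi>4$. The triangle inequality then gives $(x^*Gx)^{1/2}>2-1=1$. ∎

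By enlarging $C$ we may assume that $m=\lfloor d/2\rfloor\ge48$. Write $N_A$ for the final $N$, and let $s_A$ be its $m$th largest eigenvalue. Define the event
$$E_A=\{x_Ax_A^*\preceq N_A+2s_AI\}.$$

**Lemma 5.2.** *For every $s>0$, we have $\mathbb P(E_A,\ s_A\ge s)\le48C_0/(ms)$. Moreover, $\mathbb E[s_A^2;\,s_A>8]\le2^{7-m}$.*

*Proof.* Write $\psi(L)$ for the final value of $\psi$. At a click, $\vartheta$ equals $w^*Gw$ evaluated just after the click. Since $G$ decreases in time,
$$\psi(L)\ge\operatorname{tr}N_A(N_A+LI)^{-1}\ge\frac{ms_A}{s_A+L}.$$
Suppose that $E_A$ holds and $s_A\ge s$. Choose a power of two $L_0\in[ms_A/24,\,ms_A/12]$. Then $L_0\ge2s_A$ and $\psi(L_0)\ge6$.

Doubling $L$ divides $\psi(L)$ by at most two, and $\psi(L)\to0$ as $L\to\infty$. So some power of two $L\ge L_0$ has $6\le\psi(L)\le12$. For this $L$, the event $E_A$ gives $x_A^*(N_A+LI)^{-1}x_A\le1$. Summing Lemma 5.1 over the powers of two $L\ge ms/24$ proves the first claim.

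At each step, $N+R$ changes by the centered rank-one matrix $(n-\lambda)ww^*$. Minors are affine along rank-one directions. So the sum of the principal $m\times m$ minors of $N+R$ is a nonnegative martingale. It starts at $\binom dm\le2^{2m+1}$, and its final value is at least $s_A^m$. Thus
$$\mathbb E[s_A^2;\,s_A>8]\le8^{2-m}\,2^{2m+1}=2^{7-m}.\qquad∎$$

The same statements hold for the $B$ components.

### 5.3. Step 3: the upper bound

Call a record *good* if $\sigma_{\max}(M)<2\sigma_{\min}(M)$. Every nonzero multiple of a unitary matrix is good, so it suffices to bound the weight of the good records.

Goodness is an open condition, and (1) is continuous in the $\alpha_j$. Replacing each zero $\alpha_j$ by a small positive number and using Fatou's lemma, we may assume that no $\alpha_j$ vanishes. After a change of phase, all rounds are then steps, and (2) holds for every record.

Fix a good record and let $\sigma=\sigma_{\min}(q)$. Write $Q=W_AW_B^T$, where $W_A$ and $W_B$ have columns $\sqrt{n_j}\,w_{j,A}$ and $\sqrt{n_j}\,w_{j,B}$. The matrices $Q$ and $-q$ agree on a hyperplane, so $\sigma_{d-1}(Q)\ge\sigma$. Since $2m-1\le d-1$, the product inequality for singular values gives
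$$\sigma^2\le\sigma_{2m-1}(Q)^2\le\sigma_m(W_A)^2\,\sigma_m(W_B)^2=s_As_B. \tag{6}$$

Next, put $\tilde w_j=(w_{j,A},\bar w_{j,B})$ and $\tilde x=(x_A,\bar x_B)$. The Hermitian matrix
$$H=\sum_jn_j\tilde w_j\tilde w_j^*-\tilde x\tilde x^*=\begin{pmatrix}N_A-x_Ax_A^*&-q\\-q^*&\overline{N_B-x_Bx_B^*}\end{pmatrix}$$
has at most one negative eigenvalue.

Suppose that both $E_A$ and $E_B$ fail. Then there are unit vectors $e,e'$ on which the two diagonal blocks take values below $-2s_A$ and $-2s_B$. By (6) and goodness, $|e^*qe'|^2<4s_As_B$. So $H$ is negative definite on the plane spanned by $(e,0)$ and $(0,e')$, a contradiction.

Every good record therefore lies in $E_A\cup E_B$. With (6), this gives
$$\sigma^2\le\sum_{P\in\{A,B\}}\Big(8s_P\,\mathbf 1_{E_P\cap\{s_P\le8\}}+s_P^2\,\mathbf 1_{\{s_P>8\}}\Big).$$
By Lemma 5.2,
$$\mathbb E[\sigma^2;\text{good}]\le16\int_0^8\min\Big(1,\frac{48C_0}{ms}\Big)ds+2^{8-m}=O\Big(\frac{\log d}{d}\Big).$$
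A good record has weight $p\|q\|^2/d^2\le4p\sigma^2/d$. Hence $T_d=O(d^{-2}\log d)$, which proves Theorem 3.1. ∎

## 6. Concluding remark

Laser light and feedback remove both the 1/2 limit for dual-rail qubits and the impossibility result for qudits, while the single-rail limit of 1/2 survives. We have not determined $B_2$ or $T_2$, and we do not know whether either is less than one. It also remains to decide whether the logarithm in Theorem 3.1 is needed, and how much of the gain persists under loss and feedback delay.
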